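# Meromorphic Approximants to Complex Cauchy Transforms with Arbitrary Argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the Cauchy transform of a complex measure $\lambda$ on $(-1,1)$, plus a function whose singular set has zero capacity. We prove that the poles of best $L^p$ meromorphic and rational approximants to $F$ on the unit circle, $1\le p\le\infty$, follow the Green equilibrium distribution of the support of $\lambda$, and we find the exact rate of convergence in capacity. The same holds for critical points when $p\ge2$. If the support is a finite union of segments, it suffices that $d\lambda/dt\ne0$ almost everywhere on it, with no assumption on the argument of $\lambda$. We show that this condition is sharp. The proof rests on a general principle: for any analytic function, these asymptotics hold as soon as the approximation error decays no faster than the Parfenov–Prokhorov rate. This principle also determines the limit distribution of poles of best rational approximants to every multivalued function with a polar singular set.

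## 1. Introduction

We study optimal approximants on the unit circle, with $n$ free poles in the unit disk, to functions
$$F(z)=\int\frac{d\lambda(t)}{z-t}+R(z).\tag{1.1}$$
Here $\lambda$ is a complex measure with compact support $S\subset(-1,1)$. The function $R$ vanishes at infinity and is holomorphic outside a compact polar subset $S'$ of the disk.

Best meromorphic approximants were described by Adamyan, Arov, and Krein [AAK] for the uniform norm, and in [BS, Pr2] for $L^p$. Baratchart and Yattselev [BY], extending [BKT], proved that their poles follow the Green equilibrium distribution of $S$. They assumed that $p\ge2$, that $R$ is rational, that $S$ is regular, that $|\lambda|$ satisfies a power lower bound on small intervals, and that the argument of $\lambda$ has bounded variation. They observed that the lower bound can be relaxed to the $\Lambda$-criterion of [ST], but bounded variation is essential to their method. Uniform convergence under stronger hypotheses was obtained in [Y].

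Results on Padé approximation also restrict the argument. Magnus [Ma] takes it continuous, and Gonchar and Rakhmanov [GR] take the density continuous and non-zero quasi everywhere. Examples of Stahl show that the denominators can behave wildly for general complex measures, see [To, Sec. 14]. For positive measures on a segment, on the other hand, the Erdős–Turán condition $d\lambda/dt>0$ a.e. already determines the rate of approximation [Go]. We show that its complex analogue $d\lambda/dt\neq0$ a.e. suffices, however irregular the argument is. Theorem 2.1 contains both this statement and the theorem of [BY].

A second line of work concerns multivalued functions with a polar singular set. Their rate of best rational approximation was found by Stahl and by Gonchar and Rakhmanov [St, GR]. Baratchart, Stahl, and Yattselev determined the distribution of poles, first in $L^2$ for algebraic functions [BSY1], and then for all approximants with the optimal $n$-th root rate [BSY2]. The latter paper assumes finitely many branch points and finitely many branches, and leaves the general case open. A related result for the exponential function on sectors is in [XZ]. We prove that the distribution of poles follows from the rate alone, which removes both finiteness assumptions.

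Several of our tools are borrowed. Estimating products of Hankel singular numbers through an embedding operator is Parfenov's method [Pa], see also [Pr1]. Lemma 3.1(a) and Lemma 3.3 are essentially his; compare [BY2]. Treating the argument of $\lambda$ as a Toeplitz symbol goes back to [Ma]. Combining the Máté–Nevai bound [MN] with weak convergence of Christoffel–Darboux kernels is an idea of Simon [Si]. The main new step is Lemma 3.1(b), an analysis of the case of equality in Parfenov's estimate.

Section 2 states the results and Section 3 proves them. The Appendix lists the facts from potential theory that we use, labelled (A1)–(A5).

## 2. Meromorphic Approximation

Let $\mathbb D$ and $\mathbb T$ be the unit disk and circle, and $\mathcal P_n$ the polynomials of degree at most $n$. We write $\|\cdot\|_p$ for the normalized $L^p(\mathbb T)$ norm and $\|\cdot\|_E$ for the supremum norm on $E$.

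Call a compact set $K\subset\mathbb D$ *admissible* if it is non-polar, has empty interior, and has connected complement. Let $\mu$ be its Green equilibrium distribution relative to $\mathbb D$, let $U$ be the Green potential of $\mu$, and put
$$\ell:=1/\operatorname{cap}(K,\mathbb T),\qquad \omega:=U/\ell .$$
We assume that $S$ is non-polar. Then $S$ and $S\cup S'$ are admissible and have the same $\mu$, $U$ and $\ell$.

Put $\sigma=|\lambda|$ and write $d\lambda=h\,d\sigma$, with $h$ a unimodular Borel function on $S$. A prime on a measure denotes the density of its absolutely continuous part. Recall from [ST, Thm. 3.2.1] that $\sigma\in\mathbf{Reg}$ if every sequence of non-zero $P_n\in\mathcal P_n$ satisfies
$$\limsup_{n\to\infty}\big(|P_n(x)|/\|P_n\|_{L^2(\sigma)}\big)^{1/n}\le1\quad\text{for q.e. }x\in S.\tag{2.1}$$
We say that $\lambda$ belongs to the class $\mathbf M$ if

1. $\sigma\in\mathbf{Reg}$;
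2. for some choice of $h$, the restriction of $\mu$ to the set of discontinuity points of $h$ is absolutely continuous with respect to $|\lambda'(t)|\,dt$.

The measures of [BY] belong to $\mathbf M$. They are in $\mathbf{Reg}$ by [ST, Sec. 4.2], and their argument has only countably many discontinuities. The class also contains every $\lambda$ with $\mu\ll|\lambda'|dt$, since then (1) holds by the Erdős–Turán criterion [ST, Sec. 4.1]. In particular, *if $S$ is a finite union of segments and $\lambda'\ne0$ a.e. on $S$, then $\lambda\in\mathbf M$*, whatever the argument and the singular part of $\lambda$.

Let $H^p$ be the Hardy space of $\mathbb D$, and $\mathbf P_-$ the projection of $L^2$ onto $\bar H^2_0=L^2\ominus H^2$. Let $H^p_n$ consist of the quotients of $H^p$ functions by Blaschke products of degree at most $n$. Problem $\mathbf{MA}(p)$ is to minimize $\|F-g\|_p$ over $g\in H_n^p$. For $g_n\in H^1_n$, let $\nu(g_n)$ be the measure with mass $1/n$ at each pole of $g_n$ in $\mathbb D$, counting multiplicity.

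For $p\ge2$ we also consider *irreducible critical points* of order $n$ in $\mathbf{MA}(p)$. These include all local minima with exactly $n$ poles. We need only the following property ([BS, Prop. 9.1], see also [BY, Sec. 2]). If $g_n$ is such a point, then the Blaschke product $b_n$ vanishing at its poles has degree $n$, and there is $w_n\in H^2$ with $\|w_n\|_2\le1$ such that $v_n=b_nw_n$ satisfies
$$F-g_n=\frac{\mathbf P_-(Fv_n)}{v_n},\qquad b_n\mathbf P_-(Fv_n)\in\bar H_0^2,\qquad\|\mathbf P_-(Fv_n)\|_2=\|F-g_n\|_p.\tag{2.2}$$

Let $\mathcal H(K)$ be the space of functions holomorphic in $\overline{\mathbb C}\setminus K$ and vanishing at infinity. Put
$$s_n(F):=\inf_{g\in H_n^\infty}\|F-g\|_\infty,\qquad\rho_n(f,A):=\inf_r\|f-r\|_A,$$
where $r$ ranges over rational functions of degree at most $n$. Write $\mathbb E=\overline{\mathbb C}\setminus\mathbb D$. By [Pa], every $F\in\mathcal H(K)$ satisfies $\liminf s_n(F)^{1/2n}\le e^{-\ell}$. We say that $F$ *saturates* $K$ if
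$$\liminf_{n\to\infty}s_n(F)^{1/2n}\ge e^{-\ell}.\tag{2.3}$$
A sequence $g_n\in H_n^1$, indexed by any infinite set of integers, is *optimal* if
$$\limsup_{n\to\infty}\|F-g_n\|_1^{1/2n}\le e^{-\ell}.\tag{2.4}$$

**Theorem 2.1.** *Let $F$ be given by (1.1) with $\lambda\in\mathbf M$, and let $K=S\cup S'$. Then $F$ saturates $K$ and $\rho_n(F,\mathbb E)^{1/2n}\to e^{-\ell}$. Let $\{g_n\}$ be one of the following:*

* *(i) a sequence of best $L^p$ approximants to $F$, $1\le p\le\infty$, either from $H^p_n$ or from the rational functions of degree at most $n$ with poles in $\mathbb D$;*
* *(ii) a sequence of irreducible critical points of order $n$ in $\mathbf{MA}(p)$, $2\le p\le\infty$;*
* *(iii) any optimal sequence.*

*Then*
$$\nu(g_n)\stackrel{*}{\to}\mu\tag{2.5}$$
*and*
$$|F-g_n|^{1/2n}\to e^{U-\ell}\quad\text{in capacity on compact subsets of }\mathbb D\setminus K.\tag{2.6}$$

Since $S'$ has neighborhoods of arbitrarily small capacity, (2.6) also holds on $\mathbb D\setminus S$. The bound in [BY] on the number of poles attracted by a pole of $R$ involves the variation of the argument, and we do not extend it.

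The special form of $F$ is used only to prove saturation. The rest is a general fact.

**Theorem 2.2.** *Let $K$ be admissible and $F\in\mathcal H(K)$. If $F$ saturates $K$, then $s_n(F)^{1/2n}$ and $\rho_n(F,\mathbb E)^{1/2n}$ tend to $e^{-\ell}$, the sequences in (i) and (ii) are optimal, and every optimal sequence satisfies (2.5) and (2.6).*

*Conversely, if for some $p$ a sequence $\{g_n\}_{n\in\mathbb N}$ of solutions to $\mathbf{MA}(p)$ satisfies (2.5) and (2.6), then $F$ saturates $K$.*

The next statement transfers this to approximation on an arbitrary continuum.

**Corollary 2.3.** *Let $A\ni\infty$ be a non-degenerate continuum with connected complement $D$. Let $K\subset D$ be compact and non-polar, with empty interior and connected complement. Define $\mu$, $U$, $\ell$ relative to $D$. Suppose that $f$ is holomorphic off $K$ and $\liminf\rho_n(f,A)^{1/2n}\ge e^{-\ell}$.*

*If $r_n$ are rational functions of degree at most $n$ with $\limsup\|f-r_n\|_A^{1/2n}\le e^{-\ell}$, then $\nu(r_n)\stackrel{*}{\to}\mu$, and $|f-r_n|^{1/2n}\to e^{U-\ell}$ in capacity on compact subsets of $D\setminus K$. This applies to best approximants.*

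Suppose that $f$ is holomorphic on $A$, continues analytically along every path avoiding a compact polar subset of $D$, and is not single-valued. By [St], there is a set $K_f$ of minimal Green capacity outside which $f$ is single-valued. It is non-polar, has connected complement, and consists of a polar set and at most countably many analytic arcs. By [GR, Thm. 1′], $\rho_n(f,A)^{1/2n}\to e^{-\ell}$ for $K=K_f$. So Corollary 2.3 applies. It extends [BSY2, Thm. 2.1] to infinitely many branches and branch points, and to continua that are not bounded by a Jordan curve.

Finally, the Erdős–Turán condition is exactly what is needed if the argument is to be unrestricted.

**Theorem 2.4.** *Let $\sigma$ be a finite positive measure whose support $S\subset(-1,1)$ is a finite union of non-degenerate segments. The following are equivalent:*

* *(a) $\sigma'>0$ a.e. on $S$;*
* *(b) for every $h\in L^1(\sigma)$ with $|h|\ge1$, the Cauchy transform of $h\,d\sigma$ saturates $S$.*

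In particular, if bounded variation is simply deleted from the hypotheses of [BY], then (2.5) and (2.6) need not both hold. To see this, take a singular $\sigma$ satisfying their power lower bound and use Theorems 2.4 and 2.2.

## 3. Proofs

Throughout, $C$ denotes constants independent of $n$. Let $K$ be admissible and $F\in\mathcal H(K)$, and put
$$B(f):=\frac1{2\pi i}\int_{\mathbb T}F(z)f(z)\,dz,\qquad f\in H^1.$$
The circle may be replaced by any cycle in $\mathbb D$ surrounding $K$. If $F$ is the Cauchy transform of $\lambda$, then $B(f)=\int f\,d\lambda$.

The $k$-th singular number of a bilinear form $\beta$ on a Hilbert space, $k\ge0$, is the infimum of
$$\sup\{|\beta(y,f)|:\ y\in Y,\ \|y\|=\|f\|=1\}$$
over closed subspaces $Y$ of codimension at most $k$. By [AAK], the singular numbers of $(y,f)\mapsto B(yf)$ on $H^2$ are the $s_k(F)$.

**Lemma 3.1.** *(a) If $F$ saturates $K$, then $s_n(F)^{1/2n}\to e^{-\ell}$.*

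*(b) Let $a,\eta>0$, and let $\tau$ be a probability measure on $K$ with bounded potential. Put*
$$[f]_n:=e^{-(a+\eta)n}\big(\|f\|_K+e^{-an}\|f\|_2\big).$$
*Suppose that for infinitely many $n$ there is $u_n\in H^\infty$ such that*
$$\|u_n\|_\infty\le1,\qquad\int\log|u_n|\,d\tau\ge-an,\qquad|B(u_nf)|\le[f]_n\ \text{ for all }f\in H^2.\tag{3.1}$$
*Then $F$ does not saturate $K$.*

*Proof.* Fix $\varepsilon\in(0,\ell)$. By (A2) there is a Blaschke product $\chi$, of degree $d$ say, such that $\Omega=\{|\chi|<e^{-d(\ell-\varepsilon)}\}$ contains $K$. Let $J:H^2\to L^2(\Omega,\text{area})$ be the restriction operator. It is compact and injective, and
$$|B(yf)|\le C\|Jy\|\|Jf\|,\qquad\|f\|_K\le C\|Jf\|,\qquad s_k(J)\le Ce^{-k(\ell-\varepsilon)}.\tag{3.2}$$
The first two bounds follow from the mean value property, after moving the contour into $\Omega$. The third follows by restricting $J$ to the subspaces $\chi^iH^2$.

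For $\theta>0$ define a Hilbert norm on $H^2$ by
$$N(f)^2=\|Jf\|^2+\theta^2\|f\|_2^2.$$
Let $t_k$ be the singular numbers of $B(yf)$ in this norm. Then $t_k\le C$, independently of $\theta$. We have $N(f)=\|Mf\|_2$ with $M=(J^*J+\theta^2)^{1/2}$. If $\theta\le e^{-m\ell}$, then $s_k(M)\le Ce^{-k(\ell-\varepsilon)}$ for $k<m$. Horn's inequality $\prod_{k<m}s_k(T_1T_2)\le\prod_{k<m}s_k(T_1)s_k(T_2)$ [GK, Ch. II], applied twice, gives
$$\prod_{k<m}s_k(F)\le C^me^{-(\ell-\varepsilon)m(m-1)}\prod_{k<m}t_k.\tag{3.3}$$

(a) Since $\varepsilon$ is arbitrary, (2.3) and (3.3) together yield
$$\prod_{k<m}s_k(F)=e^{-\ell m^2+o(m^2)}.\tag{3.4}$$
Divide by the same relation for $\lfloor(1-\delta)m\rfloor$ and use the monotonicity of $s_k(F)$. This gives $s_m(F)\le e^{-(2-\delta)\ell m+o(m)}$ for every $\delta\in(0,1)$, which proves (a).

(b) As $\tau$ has bounded potential, there is $C_\tau>0$ such that $\int\log|z-\zeta|\,d\tau(z)\ge\log(1+|\zeta|)-C_\tau$ for all $\zeta\in\mathbb C$. Hence every polynomial $P$ satisfies
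$$\int\log|P|\,d\tau\ge\log\|P\|_\infty-C_\tau\deg P.$$
Put $a_1=a+\eta/4$. Fix $\delta\in(0,a_1/\ell)$ with $C_\tau\delta\le\eta/4$, and put $\kappa=\min(\eta/2,\delta\ell/4)$. Then choose $\varepsilon$ so small that
$$\varepsilon(a_1/\ell+\delta)\le\delta\ell/4,\qquad\varepsilon(a_1/\ell)^2<\kappa\delta/2.\tag{3.5}$$
For large $n$ as in (3.1), take
$$\theta=e^{-a_1n},\qquad m=\lfloor a_1n/\ell\rfloor,\qquad j=\lfloor\delta n/2\rfloor.$$
We exhibit two subspaces on which the form is exponentially small in the norm $N$.

The first is $Y_1=u_n\mathcal P_{2j-1}$, of dimension $2j$. Let $y=u_nP$ with $\|P\|_\infty=1$. Then $\|y\|_2\le1$ and $\|y\|_K\ge\exp\int\log|y|\,d\tau\ge\theta$. So $\theta\le C\|Jy\|$ and $N(y)\le C\|Jy\|$. Moreover,
$$|B(yf)|\le[Pf]_n\le[f]_n\le C\theta e^{-\eta n/2}N(f)\le Ce^{-\kappa n}N(y)N(f).$$

The second is the orthogonal complement $Y_2$ of the first $m+j$ eigenvectors of $J^*J$. For $w\in Y_2$, (3.2) and (3.5) give
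$$\|Jw\|\le Ce^{-(m+j)(\ell-\varepsilon)}\|w\|_2\le Ce^{-\kappa n}\theta\|w\|_2\le Ce^{-\kappa n}N(w).$$
Hence $|B(wf)|\le Ce^{-\kappa n}N(w)N(f)$.

For $y\in Y_1$ and $w\in Y_2$ we now have
$$N(y)\le C\|Jy\|\le CN(y+w)+Ce^{-\kappa n}N(w),\qquad N(w)\le N(y+w)+N(y).$$
For large $n$ it follows that $N(y)+N(w)\le CN(y+w)$. Thus the sum $Y_1+Y_2$ is direct, it has codimension $m-j$, and the form has norm at most $Ce^{-\kappa n}$ on it. Therefore $t_k\le Ce^{-\kappa n}$ for $k\ge m-j$, and (3.3) becomes
$$\prod_{k<m}s_k(F)\le\exp\{-\ell m^2+\varepsilon m^2-\kappa\delta n^2/2+O(n)\}.$$
By (3.5), this is incompatible with (3.4). ∎

To apply the lemma, consider any sequence $g_n\in H_n^1$ with
$$\limsup\|F-g_n\|_1^{1/2n}\le e^{-\alpha},\qquad0\le\alpha<\infty.$$
Let $b_n$ be the Blaschke product vanishing at the poles of $g_n$. Then $\Psi_n=b_n(F-g_n)$ is holomorphic in $\mathbb D\setminus K$. For any finite Blaschke product $\beta$, Cauchy's formula gives
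$$(\beta\Psi_n)(z)=\frac1{2\pi i}\int_{\mathbb T}\frac{(\beta\Psi_n)(t)}{t-z}\,dt+\frac1{2\pi i}\int_\Gamma\frac{(\beta b_nF)(t)}{z-t}\,dt,\tag{3.6}$$
where $\Gamma\subset\mathbb D$ surrounds $K$ but not $z$. The first term has modulus at most $\|F-g_n\|_1/(1-|z|)$. In particular, $n^{-1}\log|\Psi_n|$ is locally uniformly bounded above.

Pass to a subsequence along which $\nu(g_n)\to\nu$ vaguely in $\mathbb D$ and $\Psi_n$ has a root limit $\psi$ in the sense of (A3). The root limit of $b_n$ is then $-V$, where $V=U^\nu$. Let $a$ be the largest number such that $V\ge a$ q.e. on $K$. Then
$$0\le a\le\int V\,d\mu=\int U\,d\nu\le\ell.$$
Fix $r_0<1$ with $K\subset\{|z|<r_0\}$.

**Lemma 3.2.** *In this setting,*
$$\psi\le-2\alpha(1-\omega)-\min(a,2\alpha)\,\omega\quad\text{in }\mathbb D\setminus K.\tag{3.7}$$
*If $F$ saturates $K$, then $\alpha\le a$. If in addition $\alpha=a$, then $\psi=-2a+a\omega$.*

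*Proof.* Take $\beta=1$. The second term in (3.6) extends holomorphically to $\overline{\mathbb C}\setminus K$. It is bounded by $C$ on $|z|=r_0$, and by $\|F-g_n\|_1/(r-1)$ on $|z|=r>1$. Applying the three circles theorem and letting $r\downarrow1$, we get $\limsup_{|z|\to1}\psi(z)\le-2\alpha$.

Next let $\varepsilon>0$. The set $Z=\{x\in K:V(x)\le a-\varepsilon\}$ is compact and polar. By (A2) there is a Blaschke product $\chi$ of some degree $k$, with zeros in $K$, such that $(\varepsilon/k)\log|\chi|<-a$ on $Z$. Put $\beta_n=\chi^{\lceil\varepsilon n/k\rceil}$.

The root limit of $b_n\beta_n$ is $-V+(\varepsilon/k)\log|\chi|$. It is less than $-a+\varepsilon$ on $K$, and hence on a compact neighborhood of $K$. By (A3), $|b_n\beta_n|\le e^{-(a-\varepsilon)n}$ on this neighborhood for large $n$. Placing $\Gamma$ there, we get from (3.6) that
$$\limsup\frac1n\log|\Psi_n(z)|\le\max(-2\alpha,-a+\varepsilon)+\varepsilon\max_{t\in K}\log\left|\frac{1-\bar tz}{z-t}\right|.$$
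Letting $\varepsilon\to0$ gives $\psi\le-\min(a,2\alpha)$ in $\mathbb D\setminus K$. The two bounds on $\psi$ imply (3.7) by (A4).

Now let $F$ saturate $K$, and suppose that $\alpha\ge a$. Then (3.7) reads
$$\psi\le-2a+a\omega-2(\alpha-a)(1-\omega).$$
If either remaining assertion failed, the maximum principle would give $\psi<-2a+a\omega$ throughout the domain $\mathbb D\setminus K$. By (A3) there would be $\eta>0$ such that, with $a'=a+\eta$ and $n$ large,
$$|\Psi_n|\le e^{-(a'+2\eta)n}e^{-a'n(1-\omega)}\quad\text{on }|z|=r_0.$$
Since $B(b_nf)=\frac1{2\pi i}\int_{|z|=r_0}\Psi_nf\,dz$, (A5) gives
$$|B(b_nf)|\le Ce^{-(a'+2\eta)n}\max_{|z|=r_0}\|f\|_K^{\omega(z)}\big(e^{-a'n}\|f\|_2\big)^{1-\omega(z)}\le e^{-(a'+\eta)n}\big(\|f\|_K+e^{-a'n}\|f\|_2\big).$$
The compact set $\{x\in K:V(x)\le a+\eta/2\}$ is non-polar, so it carries a probability measure $\tau$ with continuous potential. Then
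$$\frac1n\int\log|b_n|\,d\tau=-\int U^\tau d\nu(g_n)\to-\int V\,d\tau>-a'.$$
Thus (3.1) holds with $u_n=b_n$ and with $a'$ in place of $a$. This contradicts Lemma 3.1(b). ∎

The next lemma compares rational and meromorphic errors.

**Lemma 3.3.** *Let $A$, $D$, $K$ be as in Corollary 2.3, let $f$ be holomorphic off $K$, and let $\phi:\mathbb D\to D$ be conformal. Write $f\circ\phi=F+H$ with $F\in\mathcal H(\phi^{-1}(K))$ and $H\in H^\infty$. Then*
$$s_n(F)\le\rho_n(f,A)\le e^{o(n)}s_n(F)^{1-o(1)}.$$

*Proof.* If $r$ is rational of degree at most $n$ with poles in $D$, then $r\circ\phi-H\in H_n^\infty$. This gives the first inequality.

Let $g$ solve $\mathbf{MA}(\infty)$, and let $b$ be the Blaschke product vanishing at its poles $\xi_i$. Write $|\xi_i|=\tanh x_i$. On the circle $|w|=\tanh x$ we have $|b|\ge\prod_i\tanh|x-x_i|$. Since $\log\tanh|x|$ is integrable on $\mathbb R$, averaging gives $x\in[\sqrt n,2\sqrt n]$ such that $|b|\ge e^{-C\sqrt n}$ on this circle.

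The function $b(F-g)$ is bounded by $C$ on a fixed circle surrounding $\phi^{-1}(K)$, and by $s_n(F)$ on $\mathbb T$. By the three circles theorem, $|F-g|\le e^{o(n)}s_n(F)^{1-o(1)}$ on $|w|=\tanh x$.

Let $r$ be $f(\infty)$ plus the principal parts of $(g+H)\circ\phi^{-1}$ at its poles inside the image of that circle. For $z\in A$,
$$f(z)-r(z)=\frac1{2\pi i}\int_{|w|=\tanh x}\frac{(F-g)(w)\,\phi'(w)}{z-\phi(w)}\,dw.$$
By Koebe's theorem, $|\phi'(w)|/|z-\phi(w)|\le4/(1-|w|^2)\le4e^{4\sqrt n}$. The second inequality follows. ∎

*Proof of Theorem 2.2.* Let $F$ saturate $K$. The limits of $s_n^{1/2n}$ and $\rho_n^{1/2n}$ follow from Lemmas 3.1(a) and 3.3. They show that the sequences in (i) are optimal.

*Optimal sequences.* Apply Lemma 3.2 with $\alpha=\ell$, starting from an arbitrary subsequence. It gives $a=\ell$ and $\psi=U-2\ell$. Since $V\ge\ell$ q.e. on $K$, (A4) gives $V\ge U$ in $\mathbb D\setminus K$. By (A1), the mean of $V$ over $|z|=r_0$ is at most $\log(1/r_0)$, which is the mean of $U$. Hence $V=U$ in $\mathbb D\setminus K$.

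It follows that $\nu$ is carried by $K$. Comparing Fourier coefficients on $|z|=r_0$ shows that $\int t^kd\nu=\int t^kd\mu$ for all $k\ge0$. Polynomials are dense in $C(K)$ by Lavrentiev's theorem, so $\nu=\mu$.

The root limits $U-2\ell$ of $\Psi_n$ and $-U$ of $b_n$ are harmonic in $\mathbb D\setminus K$. By (A3) they are also limits in capacity. As $F-g_n=\Psi_n/b_n$, this proves (2.5) and (2.6).

*Critical points.* Suppose that a sequence as in (ii) is not optimal. By (2.2), $\|F-g_n\|_p\le\|F\|_\infty$. So along a subsequence $\|F-g_n\|_p^{1/2n}\to e^{-\alpha}$ with $0\le\alpha<\ell$. Lemma 3.2 applies and gives $\alpha\le a$.

Put $\Phi_n=b_n\mathbf P_-(Fv_n)$. The functions $\mathbf P_-(Fv_n)$ are Cauchy integrals of $Fv_n$ over cycles around $K$, so they are holomorphic and locally uniformly bounded off $K$. By (2.2) and the maximum principle, the same is true of $\Phi_n$ in all of $\overline{\mathbb C}\setminus K$. Let $\varphi\le0$ be a root limit of $\Phi_n$.

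In $\mathbb D\setminus K$ we have $\Phi_n=w_nb_n\Psi_n$, and therefore $\varphi\le\psi-V$. Since $\|\Phi_n\|_2=\|F-g_n\|_p$, we obtain from (A3), (3.7) and (A4) that
$$-2\alpha\le\max_{\mathbb T}\varphi\le\sup\varphi\le-\min(a,2\alpha)-a\le-\alpha-a\le-2\alpha.$$
Thus $a=\alpha$ and $\varphi\equiv-2\alpha$. This has two consequences.

First, $V\le\psi+2\alpha\le\alpha\omega$ in $\mathbb D\setminus K$. Second, $\Phi_n$ has only $o(n)$ zeros outside any neighborhood of $K$, and hence so does $b_n$. As $\deg b_n=n$, the measure $\nu$ is a probability measure on $K$. Taking means of $V\le\alpha\omega$ over $|z|=r_0$ now gives $1\le\alpha/\ell$, a contradiction.

*The converse.* Suppose that best approximants satisfy (2.5) and (2.6) but (2.3) fails. Then $\|F-g_n\|_1\le s_n(F)\le e^{-2\alpha n}$ along a subsequence, for some $\alpha>\ell$. By (2.5) we have $V=U$ and $a=\ell$, so (3.7) gives $\psi<U-2\ell$. But (2.5) and (2.6) imply that $n^{-1}\log|\Psi_n|\to U-2\ell$ locally in area measure. This is a contradiction. ∎

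*Proof of Corollary 2.3.* In the notation of Lemma 3.3, $F$ saturates the admissible set $\phi^{-1}(K)$. Lemmas 3.1(a) and 3.3 then give $\rho_n(f,A)^{1/2n}\to e^{-\ell}$, so best approximants satisfy the hypothesis on $r_n$. The sequence $r_n\circ\phi-H$ is optimal for $F$, and Theorem 2.2 applies to it. Its conclusions transfer to $D$, because Green potentials are conformally invariant and $\phi$ is bi-Lipschitz on compact sets. ∎

We turn to Cauchy transforms and take $K=S$. Let $\chi_n=q_n/\widetilde q_n$ be the Blaschke products of (A2). Here $q_n$ is monic of degree $n$ with zeros in $S$, and $\widetilde q_n(z)=z^nq_n(1/z)$. Put
$$X_n:=\mathcal P_{n-1}/\widetilde q_n\subset L^2(\sigma).$$
This space is closed under complex conjugation on $\mathbb R$. Write $\|\cdot\|_\sigma$ for the norm of $L^2(\sigma)$ and $\Pi_n$ for the orthogonal projection onto $X_n$. Given an orthonormal basis $\{e_i\}$ of $X_n$, put $k_n=n^{-1}\sum_i|e_i|^2$.

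**Lemma 3.4.** *Let $\sigma\in\mathbf{Reg}$. Then:*

* *(a) $\|P/\widetilde q_n\|_{\mathbb T}\le e^{n\ell+o(n)}\|P/\widetilde q_n\|_\sigma$, uniformly in $P\in\mathcal P_n$;*
* *(b) $k_n\,d\sigma\stackrel{*}{\to}\mu$;*
* *(c) $\liminf k_n(x)\sigma'(x)\ge\mu'(x)$ for a.e. $x$ with $\sigma'(x)>0$.*

*Proof.* (a) Otherwise there are $L>\ell$ and, along a subsequence, functions $f_n=P_n/\widetilde q_n$ with $\|f_n\|_{\mathbb T}=1$ and $\|f_n\|_\sigma\le e^{-Ln}$. For a large fixed integer $d$, the Taylor polynomial of $f_n$ of degree $dn$ differs from $f_n$ by at most $e^{-Ln}$ on $S$. By (2.1) and (A3), a root limit $u$ of $f_n$ in $\mathbb D$ therefore satisfies $u\le-L$ q.e. on $S$.

Along a further subsequence, $P_n/q_n=f_n/\chi_n$ has a root limit in $\overline{\mathbb C}\setminus S$. It equals $u+U$ in $\mathbb D\setminus S$ and is non-positive outside $\mathbb D$. By (A4) it is at most $\ell-L<0$ everywhere. This contradicts $\|P_n/q_n\|_{\mathbb T}=1$.

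(b) Let $\pi_n$ be the monic orthogonal polynomial of degree $n$ for $d\sigma/\widetilde q_n^{\,2}$. Its zeros lie in the convex hull of $S$. By minimality, $\|\pi_n/\widetilde q_n\|_\sigma\le\|\chi_n\|_\sigma\le e^{-n\ell+o(n)}$. So $\|\pi_n/q_n\|_{\mathbb T}\le e^{o(n)}$ by (a).

Let $\nu$ be a limit of the normalized zero counting measures of $\pi_n$. Then $\int\log|z-t|\,d(\nu-\mu)(t)$ is harmonic and non-positive on $\mathbb E$, and it vanishes at infinity. Hence it vanishes identically, and $\nu=\mu$.

The zeros of $\pi_n$ are the eigenvalues of $\Pi_nx\Pi_n$ on $X_n$. The contractions $(\Pi_nx\Pi_n)^i$ and $\Pi_nx^i\Pi_n$ agree on $\mathcal P_{n-1-i}/\widetilde q_n$, so their traces differ by at most $2i$. The second trace is $n\int x^ik_n\,d\sigma$. Thus the moments of $k_n\,d\sigma$ converge to those of $\mu$.

(c) Extend $U$ to the upper half-plane by its integral formula, and put $G=\ell-U$. This function is harmonic there. It satisfies $0\le G\le2\ell$, because $U(1/\bar z)=-U(z)$. Therefore
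$$\frac{G(z)}{\operatorname{Im}z}=\frac1\pi\int_{\mathbb R}\frac{G(t+i0)}{|z-t|^2}\,dt.$$
For a.e. $x\in S$, as $y\downarrow0$,
$$\partial_yG(x+iy)=\int\frac{y\,d\mu(t)}{(x-t)^2+y^2}+O(y)\to\pi\mu'(x).$$
As $G\ge0$, it follows that $\liminf_{y\downarrow 0}G(x+iy)/y\ge\pi\mu'(x)$. Monotone convergence gives $\frac1\pi\int G(t+i0)(x-t)^{-2}dt\ge\pi\mu'(x)$. By Fatou's lemma and symmetry,
$$\liminf_{z\to x,\ z\notin\mathbb R}G(z)/|\operatorname{Im}z|\ge\pi\mu'(x).$$

Fix such an $x$ with $\mu'(x)>0$, and numbers $0<c<c'<\pi\mu'(x)$. Choose $x_1<1$ with $S\subset(-x_1,x_1)$. Choose $r\in(0,x_1-|x|)$ such that $G(z)\ge c'|\operatorname{Im}z|$ for $|z-x|\le2r$. Let $\gamma\subset\mathbb D$ be the boundary of the rectangle $[-x_1,x_1]\times[-y_0,y_0]$, where $y_0<\min(r,c'-c)$ and $cy_0+y_0^2<r^2$. Considering separately the cases $|\operatorname{Re}z-x|<r$ and $|\operatorname{Re}z-x|\ge r$, we find $\delta>0$ such that
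$$c|\operatorname{Im}z|-\operatorname{Re}\big((z-x)^2\big)\le G(z)-\delta,\qquad z\in\gamma.$$
Hence the entire function
$$E_n(z)=\frac{\sin nc(z-x)}{nc(z-x)}\,e^{-n(z-x)^2}$$
satisfies $|E_n|\le e^{n(G-\delta)}$ on $\gamma$. Its interpolant
$$f_n(z)=\frac1{2\pi i}\int_\gamma\Big(1-\frac{\chi_n(z)}{\chi_n(t)}\Big)\frac{E_n(t)}{t-z}\,dt$$
belongs to $X_n$. We have $|\chi_n|=e^{-nU+o(n)}$ on $\gamma$ and $\|\chi_n\|_S=e^{-n\ell+o(n)}$. Therefore $\|f_n-E_n\|_S\le e^{-\delta n+o(n)}$, and in particular $f_n(x)\to1$.

By Lebesgue's theorem for the Fejér kernel, $\limsup n\|f_n\|_\sigma^2\le\pi\sigma'(x)/c$ for a.e. $x$. Since $nk_n(x)\ge|f_n(x)|^2/\|f_n\|_\sigma^2$, we get $\liminf k_n(x)\sigma'(x)\ge c/\pi$ whenever $\sigma'(x)>0$. It remains to let $c\uparrow\pi\mu'(x)$. ∎

*Proof of Theorem 2.1.* By Theorem 2.2, it is enough to show that $F$ saturates $K$. We begin with the Cauchy transform $F_\lambda=F-R$.

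Write $\mu=\mu_0+\mu_1$, where $d\mu_0=\mu'\mathbf 1_{\{\sigma'>0\}}dx$. The measure $\mu_1$ is singular with respect to $|\lambda'|dx$, so $h$ is continuous $\mu_1$-a.e. by condition (2). Put $m_n=\min(k_n\sigma',\mu')$. By Lemma 3.4(c) and dominated convergence, $m_n\,dx\to\mu_0$ in total variation. By Lemma 3.4(b), the positive measures $k_n\,d\sigma-m_n\,dx$ then tend weak$^*$ to $\mu_1$. Consequently, for every polynomial $Q$,
$$\int|h-Q|^2k_n\,d\sigma\to\int|h-Q|^2d\mu.$$
The operator $(1-\Pi_n)Q\Pi_n$ has rank at most $\deg Q$. Hence, in the Hilbert–Schmidt norm,
$$\|(1-\Pi_n)h\Pi_n\|_{HS}\le\sqrt{\deg Q}\,\|Q\|_S+\Big(n\int|h-Q|^2k_n\,d\sigma\Big)^{1/2}.$$
Polynomials are dense in $L^2(\mu)$, so the left-hand side is $o(\sqrt n)$.

Since $|h|=1$, the contraction $T_n=\Pi_nh\Pi_n$ on $X_n$ satisfies $\|T_n\|_{HS}^2=n-o(n)$. So there is a subspace $Y_n\subset X_n$ of dimension $d_n=n-o(n)$ on which $\|T_ny\|_\sigma\ge\frac12\|y\|_\sigma$. Given a non-zero $y\in Y_n$, let $f\in X_n$ equal $\overline{T_ny}$ on $S$. By Lemma 3.4(a),
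$$\int yf\,d\lambda=\|T_ny\|_\sigma^2\ge\tfrac12\|y\|_\sigma\|f\|_\sigma\ge e^{-2n\ell-o(n)}\|y\|_2\|f\|_2.$$
Every subspace of $H^2$ of codimension less than $d_n$ meets $Y_n$ non-trivially. Hence $s_{d_n-1}(F_\lambda)\ge e^{-2n\ell-o(n)}$. As $d_n/n\to1$ and the singular numbers decrease, $F_\lambda$ saturates $S$.

Now let $L>0$. By (A2) there is a Blaschke product $\chi$ of some degree $d$ with $|\chi|<e^{-Ld}$ near $S'$. The form associated with $R$ has norm $O(e^{-Ldi})$ on $\chi^iH^2$. Thus $s_k(R)^{1/k}\to0$. Finally,
$$s_n(F)\ge s_{n+k}(F_\lambda)-s_k(R).$$
Taking $k=\lceil\delta n\rceil$ and letting $\delta\downarrow0$ gives (2.3). ∎

*Proof of Theorem 2.4.* Theorem 2.1 shows that (a) implies (b). Suppose that (a) fails. Then there is a compact set $Z\subset S$ of positive length with $\sigma(Z)=0$. We shall find $h$ to which Lemma 3.1(b) applies with $K=S$. In the present case $U$ is continuous and equals $\ell$ on $S$, and $\mu$ has a positive continuous density in the interior of $S$.

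*Step 1: choice of $u_n$, $a$, $\eta$, $\tau$.* Let $x_0$ be a density point of $Z$ interior to $S$, and let $I=(x_0-r,x_0+r)\subset S$. Put
$$\nu_0=\mu|_{S\setminus I}+3\mu|_{I\setminus Z},\qquad V=U^{\nu_0}.$$
The measure $\mu-\nu_0$ lives on $I$ and has bounded density, so $V$ is continuous. Write this density at $x_0+rs$ as $\mu'(x_0)\varrho_r(s)$. Then $\varrho_r\to1$ in $L^2(-1,1)$ as $r\to0$. For $x_0+r\xi\in S\setminus I$,
$$V(x_0+r\xi)-V(x_0)=r\mu'(x_0)\Big(\int_{-1}^1\log\Big|\frac{\xi-s}{s}\Big|\,\varrho_r(s)\,ds+O(r|\xi|)\Big).$$
With $1$ in place of $\varrho_r$, the integral is at least a positive constant times $1+\log|\xi|$. The error of this replacement and the term $O(r|\xi|)$ are both $o(1+\log|\xi|)$, uniformly for $1\le|\xi|\le2/r$. Also $V(x_0)\to\ell$ as $r\to0$. We can therefore fix $r$, and then $a,\eta>0$, so that
$$V(x_0)<a<a+\eta<\min_{S\setminus I}V,\qquad2a+\eta<3\ell.\tag{3.8}$$
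Let $u_n$ be Blaschke products with zeros in $S$ whose zero counting measures, divided by $n$, tend to $\nu_0$. Let $\tau$ be normalized Lebesgue measure on a subinterval of $I$ on which $V<a$. The first two conditions of (3.1) then hold for large $n$.

*Step 2.* We claim that for every compact $E\subset S\setminus Z$, every $\varepsilon>0$, and all large $n$,
$$\|u_nf\|_E\le\varepsilon\big([f]_n+\|u_nf\|_S\big),\qquad f\in H^2.\tag{3.9}$$
Suppose that functions $f_n$ violate (3.9) along a subsequence. Normalize them by $\|f_n\|_S+e^{-an}\|f_n\|_2=1$. We may assume that $n^{-1}\log\|u_nf_n\|_E$ and $n^{-1}\log\|u_nf_n\|_S$ have a common limit $m\ge-a-\eta$, and that $f_n$ has a root limit $w$. The root limit of $u_nf_n$ is then $W=w-V$. By (A5),
$$w\le a(1-\omega),\qquad W\le m+(a-m)(1-\omega).$$
By (A3) there is $x\in E$ with $W(x)\ge m$. Then $V(x)\le-m\le a+\eta$, so $x\in I\setminus Z$ by (3.8). Near $x$ we have $\nu_0=3\mu$, and hence $W-3\ell(1-\omega)$ is subharmonic there. This function is at least $m$ at $x$. It is less than $m$ off the real line, because $a-m\le2a+\eta<3\ell$. This contradicts the sub-mean value inequality and proves (3.9).

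*Step 3: a category argument.* The set $\mathcal X=\{h\in L^1(\sigma):|h|\ge1\}$ is a complete metric space. Let $\mathcal O_N$ be the open subset of those $h$ for which
$$\sup_{[f]_n\le1}\Big|\int u_nfh\,d\sigma\Big|<1\quad\text{for some }n\ge N.$$
We show that $\mathcal O_N$ is dense. Let $h_0\in\mathcal X$ and $\delta>0$. Choose a finite union $Y\subset S$ of non-degenerate segments that is a neighborhood of $Z$ in $S$ and satisfies $\int_Y|h_0|\,d\sigma<\delta$. Apply (3.9) with $E=\overline{S\setminus Y}$ and small $\varepsilon$, using $\|\cdot\|_S\le\|\cdot\|_E+\|\cdot\|_Y$. This gives $n\ge N$ such that
$$\Big|\int_{S\setminus Y}u_nfh_0\,d\sigma\Big|\le\tfrac12[f]_n+\delta\|u_nf\|_Y,\qquad f\in H^2.$$
By the Hahn–Banach theorem, there is a complex measure $\vartheta$ on $Y$ with $\|\vartheta\|\le\delta$ and
$$\Big|\int_{S\setminus Y}u_nfh_0\,d\sigma+\int u_nf\,d\vartheta\Big|\le\tfrac12[f]_n,\qquad f\in H^2.$$

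Partition $Y$ into short non-degenerate intervals $Y_i$. Write $\vartheta(Y_i)=\zeta_i|\vartheta(Y_i)|$ with $|\zeta_i|=1$. Both halves of each $Y_i$ have positive $\sigma$-measure. Let $h=h_0$ off $Y$, and let $h$ be constant on each half of $Y_i$, with $\sigma$-integrals
$$\vartheta(Y_i)+\zeta_i\sigma(Y_i)\qquad\text{and}\qquad-\zeta_i\sigma(Y_i)$$
over the two halves. Then $|h|\ge1$, $\|h-h_0\|_{L^1(\sigma)}\le4\delta$, and $\int_{Y_i}h\,d\sigma=\vartheta(Y_i)$. For our fixed $n$, the functions $u_nf$ with $[f]_n\le1$ are equicontinuous on $S$. So $h\in\mathcal O_N$ if the partition is fine enough.

By Baire's theorem, some $h$ lies in every $\mathcal O_N$. The Cauchy transform of $h\,d\sigma$ satisfies (3.1) for infinitely many $n$, so it does not saturate $S$. ∎

## Appendix

The following facts are standard; see [Ra], [Ts], and [Hö, Ch. III]. "Quasi everywhere" (q.e.) means outside a polar set, that is, a set of zero capacity.

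**(A1)** The Green potential of a measure $\nu$ in $\mathbb D$ is
$$U^\nu(z)=\int\log\Big|\frac{1-\bar tz}{z-t}\Big|\,d\nu(t).$$
Its mean over $|z|=r$ equals $-\int\log\max(r,|t|)\,d\nu(t)$. For admissible $K$, the measure $\mu$ does not charge polar sets. Its potential satisfies $U\le\ell$ in $\mathbb D$ and $U<\ell$ in $\mathbb D\setminus K$. It tends to $\ell$ at q.e. point of $K$ and to $0$ on $\mathbb T$. Every non-polar compact set carries a probability measure with continuous potential.

**(A2)** For compact $K\subset\mathbb D$, hyperbolic Fekete points yield Blaschke products $\chi_n$ of degree $n$, with zeros in $K$, such that $\|\chi_n\|_K^{1/n}\to e^{-\ell}$. The limit is $0$ if $K$ is polar. Otherwise the normalized zero counting measures tend to $\mu$.

**(A3)** Let $f_n$ be holomorphic in a domain, with $n^{-1}\log|f_n|$ locally uniformly bounded above. Along a subsequence, $n^{-1}\log|f_n|$ converges either in $L^1_{loc}$ to a subharmonic function $u$, or locally uniformly to $u\equiv-\infty$. We call $u$ a *root limit* of $f_n$. Along this subsequence the following hold.

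* We have $\limsup n^{-1}\log|f_n|\le u$ everywhere, with equality q.e.
* (Hartogs' lemma.) For compact $E$ and continuous $\phi$,
$$\limsup\,\max_E\,(n^{-1}\log|f_n|-\phi)\le\max_E\,(u-\phi).$$
* If $u$ is harmonic, then $f_n$ has $o(n)$ zeros on each compact set, and the convergence holds in capacity on compact sets. For the last claim, divide out the zeros locally and recall that $\{|P|\le e^{-\varepsilon n}\}$ has capacity $e^{-\varepsilon n/\deg P}$ for monic $P$.

If the zero counting measures of Blaschke products of degree $O(n)$, divided by $n$, tend vaguely in $\mathbb D$ to $\nu$, then their root limit is $-U^\nu$.

**(A4)** Let $u$ be subharmonic and bounded above in a domain with non-polar boundary. If $\limsup u\le0$ at q.e. boundary point, then $u\le0$.

**(A5)** For $f\in H^2$ and $z\in\mathbb D$,
$$|f(z)|\le\Big(\frac2{1-|z|^2}\Big)^{1/2}\|f\|_K^{\omega(z)}\|f\|_2^{1-\omega(z)}.$$
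To see this, normalize $\|f\|_2=1$, divide $f$ by the outer function with modulus $\max(1,|f|)$ on $\mathbb T$, and apply the two-constants theorem.
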